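# Fronts in the damped φ⁴ chain with non-degenerate on-site potential: infinite multiplicity, period doubling and a proof of chaos

Claude

*Autonomous unpublished manuscript*

*Multistable, period-doubled and chaotic-like transition fronts have been seen in simulations of the damped φ⁴ chain. We prove that multistability, period doubling and chaos occur in the infinite chain with linear coupling and a quartic potential. For suitable parameters, one chain carries infinitely many stable fronts with different mean velocities. Its front map contains a full shift on any number of symbols, and every sufficiently small positive number is the mean velocity of some front. At nearby parameters there are stable fronts of every period and arbitrarily long sequences of period doublings. The proof uses neither genericity assumptions nor numerical input.*

Chains of bistable oscillators are standard models of dislocations, domain walls and other mobile defects [1]. Since the work of Atkinson and Cabrera [2], their fronts have mostly been described by travelling waves and by a kinetic relation between velocity and driving force. Carpio and Bonilla [3] studied such waves in underdamped chains and found that moving and pinned fronts can coexist. Carpio [4] obtained stability results for fast waves.

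Shiroky and Gendelman [5, 6] recast front propagation as the iteration of a map whose fixed points are the travelling waves. Their simulations of the φ⁴ chain show two coexisting stable waves, a Hopf bifurcation, doublings up to period 16 and chaotic-like motion. Vainchtein et al. [7] computed multivalued kinetic relations and Floquet spectra for the Frenkel–Kontorova chain. Earlier, Pazó and Pérez-Muñuzuri [8] observed chaotic fronts in an array of Lorenz units. They attributed them to an orbit that joins an unstable pinned front to its own translate. All these findings for smooth models are numerical, and we know of no proof of chaotic or period-doubled propagation in the φ⁴ chain.

This paper gives such a proof, and shows that the multiplicity can be infinite. The geometric mechanism is that of [8]. It goes back to Shilnikov's saddle-focus theorem [9] and to the theorem of Ovsyannikov and Shilnikov on infinitely many sinks near such loops [10]. Those theorems assume a connecting orbit, isolated leading eigenvalues and certain non-degeneracy conditions. Here the connection must be constructed, the leading spectrum contains two phonon bands, and the non-degeneracy must be proved.

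We consider the chain of [5],

$$\ddot\varphi_n+\xi\dot\varphi_n+U'(\varphi_n)=\varphi_{n+1}-2\varphi_n+\varphi_{n-1},\qquad U=a_2\varphi^2+a_3\varphi^3+a_4\varphi^4 ,\tag{1}$$

with metastable state $0$ and stable state $\varphi^*$. Write $U'=h^{-4}\varphi(\alpha h^2-\varphi/\varphi^*)(1-\varphi/\varphi^*)$ and $\xi=g/h$. Put $\varphi_n=\varphi^*h^2x_n$, and let $t$ be $h$ times the original time. Then

$$x_n''+gx_n'+W'(x_n)=h^2(x_{n+1}-2x_n+x_{n-1}),\qquad W'(x)=x(\alpha-x)(1-h^2x).\tag{2}$$

The wells are at $0$ and $h^{-2}$, and the barrier is at $\alpha$. The velocities, and the deviations from the step $(\dots,h^{-2},h^{-2},0,0,\dots)$, belong to $\ell^2$. We set $\gamma=g/2$ and $(Sx)_n=x_{n+1}$.

A *front* is a solution in which particle $k$ first reaches the barrier at a time $t_k$, with $t_k<t_{k+1}$ for all $k$. Its mean velocity is $\lim_{k\to\infty}k/(ht_k)$. The *front map* of [5] advances the state from one crossing to the next and applies $S$. A front has period $m$, or is stable, if it corresponds to an orbit of this map with minimal period $m$, or to an asymptotically stable periodic orbit.

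Let $\alpha>2$ and let $h$ be small. For bounded $x_0$, the equilibrium equations at $n\ne0$ have a unique solution near the step. It differs from the step by $O((Ch^2)^{|n|})$. The remaining equation is $x_0^2-\alpha x_0+1=O(h^2)$. Its smaller root gives a stable pinned kink $K^\circ$, and its larger root gives a saddle $K$. The saddle has one unstable eigenvalue $\lambda$, with

$$\lambda(\lambda+g)=\sqrt{\alpha^2-4}+O(h^2).\tag{3}$$

On compact parameter ranges we may therefore use the saddle index $\nu=\gamma/\lambda$ in place of $\alpha$. We take $0.95<\nu<1$. Both wells are then underdamped, with frequencies $\omega=(\alpha-\gamma^2)^{1/2}$ and $\Omega=(h^{-2}-\alpha-\gamma^2)^{1/2}$. To avoid a resonance between them, we work on the parameter surface

$$h\,\omega\,(N+\tfrac14)=1,\qquad\text{so that}\quad \Omega/\omega=N+\tfrac14+O(h),\tag{4}$$

where $N$ is a large integer. Its coordinates are $(g,\nu)$.

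**Theorem.** *For every sufficiently large $N$, the surface (4) contains an analytic arc $g=g(\nu)$ with the following properties.*

*(i) Multiplicity. At each point of the arc there are infinitely many travelling waves, with velocities tending to zero. At a residual, hence dense, set of points there are infinitely many stable fronts of period one or two, with mean velocities tending to zero.*

*(ii) Period doubling. Each point of the arc is accumulated, at fixed $\nu$, by intervals of $g$ in which the rescaled front map tends to $(X,Y)\mapsto(M-X^2,0)$. Here $M$ is the rescaled parameter, and the convergence holds with all derivatives on bounded sets of $(X,Y,M)$. Hence stable fronts of every period, and any prescribed number of successive supercritical doublings of a stable travelling wave, occur arbitrarily close to that point.*

*(iii) Chaos. At each point of the arc, and for each $m\ge2$, the front map has a hyperbolic set conjugate to the full shift on $m$ symbols. This set persists on an open set of parameters of (1), and its fronts realize an interval of mean velocities. On the arc itself, every velocity in some interval $(0,v_0)$ is realized.*

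We first construct an orbit from $K$ to $S^{-1}K$. We then find the return map near it, and finally deduce (i)–(iii). The letters $c,C$ denote positive constants.

When particle 0 leaves the saddle, $u=h^2x_0$ oscillates rapidly in a potential close to $U_0=u^4/4-u^3/3$. Particle 1 feels the average of $u$. For $-1/12<E<0$, let $I(E)$ be the area enclosed by the closed orbit of $u_{ss}=u^2(1-u)$ with energy $E$. Let $\bar u(\sigma)$ be the time average of $u$ on the orbit of area $I(0)e^{-\sigma}$.

Averaging $(u_s/u^2)_s=1-u-2u_s^2/u^3$ gives $1-\bar u=2\langle u_s^2/u^3\rangle$. Thus $0<\bar u<1$. Since the centre $u=1$ is non-degenerate, $1-\bar u$ is, for large $\sigma$, an analytic function of $e^{-\sigma}$ with a simple zero at $0$. At the other end,

$$\bar u\sim c\,\sigma^{1/5},\qquad \bar u^{(j)}=O(\sigma^{1/5-j})\qquad(\sigma\to0).\tag{5}$$

To see this, let $a<\tilde a$ be the turning points. Then $4(E-U_0)=(u-a)(\tilde a-u)q(u)$, where $q=u^2+q_1u+q_0$, and $q_1\sim a$, $q_0\sim a^2$ are analytic in $a$. Put $u=a+(\tilde a-a)\sin^2\theta$. The period is $I'=4\sqrt2\int_0^{\pi/2}q^{-1/2}d\theta\sim ca^{-1/2}$, while $\oint u\,ds$ has a positive limit. Each power of $a\partial_a$ multiplies these integrands by a bounded factor. Since $E\sim-a^3/3$, we obtain $d\sigma/da\sim ca^{3/2}$ and $\bar u\sim ca^{1/2}$, and (5) follows.

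**Lemma 1.** *Fix $\nu$, and define $\alpha(g)$ by (3) with $h=0$. There are arbitrarily small $g>0$ for which the solution of*

$$x''+gx'=x^2-\alpha x+\bar u(gt),\qquad x(0)=x'(0)=0,\tag{6}$$

*reaches $\alpha$.*

*Proof.* While $x\le\alpha$, the force is bounded below, so $x'$ is bounded below. The force exceeds $1$ for $x\le-1$, so $x$ is also bounded below. We may thus assume, for a contradiction, that $x$ is bounded for every small $g$.

Put $\sigma=gt$ and $\rho^2=\alpha^2/4-\bar u=1-\bar u+O(g^4)$. Substitute $x=\alpha/2+\rho(Z-1)$ and $d\tau=\rho^{1/2}dt$. Then

$$Z_{\tau\tau}+2Z-Z^2=\beta Z_\tau+\delta(1-Z),\qquad \beta=-\frac{g+5\rho'/(2\rho)}{\rho^{1/2}},\quad \delta=\frac{\rho''+g\rho'}{\rho^2}.$$

Let $H=Z_\tau^2/2+Z^2-Z^3/3$. Its separatrix level is $4/3$.

*Initial excitation.* By (5), as $g\to0$ the function $g^{-1/5}Z$ converges in $C^1_{\rm loc}(0,\infty)$ to

$$-c\int_0^t\cos\big(\sqrt2(t-s)\big)s^{-4/5}ds.$$

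For large $t$ this approaches a sinusoid of nonzero amplitude. Fix a large $\sigma_0$. On $t_0\le t\le\sigma_0/g$ we have $\int|\beta|d\tau\le C$ and $\int|\delta|d\tau\le C(g^{1/5}t_0^{-4/5}+g)$. Near the origin, $|(\sqrt H)_\tau|\le|\beta|\sqrt H+C|\delta|$. Choose $t_0$ large, with the limit function nonzero at $t_0$. Then $H\asymp g^{2/5}$ on this whole interval.

*Growth.* Let $\sigma_1=3\log(1/g)$. For $\sigma_0\le\sigma\le\sigma_1+2$, the logarithmic $\sigma$-derivative of $\rho^2$ is close to $-1$. Hence

$$\tfrac15d\sigma\le\beta\,d\tau\le d\sigma,\qquad \beta\asymp ge^{\sigma/4}\le Cg^{1/4},\qquad \delta,\beta_\tau=O(\beta^2),\qquad\delta_\tau=O(\beta^3).$$

Define $H_1=H+\delta(Z^2-2Z)/2$ and $H_2=H-\beta ZZ_\tau/2$. On bounded sets,

$$(H_1)_\tau=\beta Z_\tau^2+O(\beta^3),\qquad (H_2)_\tau=\tfrac\beta2\big(Z_\tau^2+Z^2(2-Z)\big)+O\big(\beta^2(|Z|+|Z_\tau|)\big).\tag{7}$$

Since $\beta\ll g^{1/5}$, we have $(H_2)_\tau\ge\frac34\beta H_2$ near the origin, for $cg^{2/5}\le H\le e_0$ with a small fixed $e_0$. So $H$ reaches $e_0$ by $\sigma_2=\frac83\log(1/g)+C$, and the orbit then stays away from the origin.

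In particular, the zeros of $Z$ on $[t_0,\sigma_1/g]$ are simple. Their number tends to infinity as $g\to0$, and it can change only through the right endpoint. Therefore $Z=0$ at $\sigma=\sigma_1$ for some arbitrarily small $g$. Fix such a $g$, and let $\tau_1,\beta_1$ be the values of $\tau,\beta$ at that moment.

*Escape.* The orbit cannot reach $Z=3$ before $\sigma_1+1$. Otherwise it would reach $Z=4$ with $Z_\tau\ge2$. Then $x-\alpha/2=3\rho$ and $x'>0$, and $x$ blows up because $\rho$ decreases.

It follows that $H_1<4/3+\beta_1^{3/2}$ up to time $\tau_1+1$. Indeed, after a first equality, (7) keeps $H_1$ bounded and above $4/3+\beta_1^{3/2}/2$ for a time $C\beta_1^{-3/4}$. During that time $|Z_\tau|\ge c\beta_1^{3/4}$ on $-1\le Z\le3$, and $Z_{\tau\tau}\ge2$ for $Z\le-1$. So $Z$ would reach 3.

By (7), $H_1$ gains at least $c\beta_1$ on $[\tau_1,\tau_1+1]$. Its total decrease since $\sigma_0$ is $O(\beta_1^2)$. Thus $d:=4/3-H\ge c\beta_1$ for $\sigma_0\le\sigma\le\sigma_1$. In this range $-1<Z<2$ and $d\le(2-Z)^2(1+Z)/3\le(2-Z)^2$. So (7) gives $(H_2)_\tau\ge c\beta\sqrt d$ for $\sigma_2\le\sigma\le\sigma_1$.

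For a suitable constant $C_1$, the quantity $\tilde d=4/3+C_1\beta_1-H_2$ is comparable to $d$. Hence $(\sqrt{\tilde d})_\sigma\le-c$ on $[\sigma_2,\sigma_1]$. This is impossible, because $\sigma_1-\sigma_2\to\infty$. ∎

Let $\Gamma$ be the branch of the unstable manifold of $K$ on which $x_0$ increases. Suppose that $\Gamma$ tends to $S^{-1}K$ at some parameter value. At nearby values, let $\mu$ be the signed displacement of $S\Gamma$ from the local stable manifold of $K$, measured on a cross-section. It is analytic in the parameters.

**Lemma 2.** *For large $N$, the surface (4) contains an analytic arc $g=g(\nu)$ on which $\Gamma$ tends to $S^{-1}K$ and only particle 0 crosses the barrier. The first crossing is transversal. At each point of the arc, $\mu$ is not identically zero as a function of $g$.*

*Proof.* Keep $(g,\nu)$ in a compact set, so that $h\to0$ as $N\to\infty$. We follow $\Gamma$ as long as $x_1\le\alpha$.

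While $u=h^2x_0$ and $x_1$ are bounded, variation of constants gives

$$\|(x_n)_{n\ge2}\|=O(h^2),\qquad\|(x_n-h^{-2})_{n\le-1}\|=O(h),$$

since the respective kernels are $O(e^{-\gamma t})$ and $O(he^{-\gamma t})$. With $s=t/h$, it follows that

$$u_{ss}+ghu_s+U_h'(u)=O(h^6),\qquad x_1''+gx_1'=x_1^2-\alpha x_1+u+O(h^2).\tag{8}$$

Here $U_h'=u(u-\alpha h^2)(u-1)-h^4(1-2u)$ and $U_h(0)=0$. The energy $E=u_s^2/2+U_h$ obeys $E'=-gu_s^2+O(h^5|u_s|)$. The estimates below keep $u$ positive and bounded, and $x_1$ is bounded below as in Lemma 1. So (8) remains valid throughout.

*Release.* In the energy norm, the local unstable manifold theorem holds uniformly in $h$. While $x_0$ is bounded, it therefore follows the right unstable branch of $x''+gx'=x^2-\alpha x+1$. It crosses $\alpha$ transversally and reaches any fixed large $R$ with $x_0'>0$ and $E=O(h^6)$.

From then until $u=1/2$, we have $x_0''+gx_0'\ge x_0^2/3$. The duration of this stage tends to zero as $R\to\infty$, uniformly in small $h$. Put $t=0$ at its end. As $h\to0$, we get $E(0)\to0$, $E(0)\le Ch^5$, and $(x_1,x_1')\to0$ uniformly on $t\le0$.

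*Decay of the oscillation.* While $E$ exceeds a small fixed negative number, each passage through $u\ge1/2$ takes bounded $s$-time and lowers $E$ by at least $ch$. After $j$ passages, $E\le-cjh$. Hence $u\ge c(jh)^{1/3}$ and $u_s^2\le2u^3/3$. By (8), $u_{ss}\ge u^2/4$ for $u\le1/2$, so the next stay in that region lasts at most $C(jh)^{-1/3}$ in $s$. Thus $j$ passages take $t$-time at most $C(jh)^{2/3}$.

Every limit of the uniformly Lipschitz functions $E(t)$ is therefore strictly negative for $t>0$. On such levels one-frequency averaging [11] applies and gives $dI/dt=-gI$. Consequently $u$ converges weakly to $\bar u(gt)$, and $x_1$ converges in $C^1$ on bounded intervals to the solution of (6).

Once $(u,u_s)$ is near $(1,0)$, it stays near it. Indeed, the $s$-derivative of $E+\gamma h(u-1)u_s$ equals $-\gamma h\big(u_s^2+(u-1)U_h'\big)+O(h^2)$.

*Shooting.* Suppose that $x_1<\alpha$ forever. The orbit is then bounded in the phase space, and dissipation of the total energy gives $x',x''\to0$ in $\ell^2$. All particles except particle 1 end up in regions where $W$ is uniformly convex. The reduction that defined $K$ and $K^\circ$ now shows that $\Gamma$ tends to $S^{-1}K^\circ$ or to $S^{-1}K$.

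There are thus three cases: $x_1$ reaches $\alpha$, $\Gamma$ is captured by $S^{-1}K^\circ$, or $\Gamma$ tends to $S^{-1}K$. The first case is open in the parameters, because the force at $x_1=\alpha$ is $u-O(h^2)>0$, which makes the arrival transversal. The second is open by stability of $K^\circ$.

By Lemma 1, the first case occurs at some small $g$, for all $\nu$ in a short interval and all large $N$. The second occurs at a large fixed $g$. There the kernel $e^{-\gamma t}\sin(\omega t)/\omega$ has $L^1$ norm $O(g^{-2})$, so $x_1=O(g^{-2})$. Hence the third case occurs in between, for each of these $\nu$.

The set of parameters in the third case is closed. Locally it equals $\{\mu=0\}$, since an orbit that leaves the saddle falls below its energy. On a segment $\nu=\text{const}$, its accumulation points form an open and closed set, by analyticity. This set omits the endpoints, so it is empty. Weierstrass preparation now provides an analytic arc. ∎

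We next describe the dynamics near the connection. Fix $N$; constants may now depend on $h$. Let $L$ be the Jacobi operator

$$(Lw)_n=-h^2(w_{n+1}-2w_n+w_{n-1})+\big(W''(K_n)-\gamma^2\big)w_n .$$

A linear perturbation $e^{-\gamma t}w$ of $K$ obeys $w''+Lw=0$. The operator $L$ has a simple eigenvalue $-\kappa^2$, where $\kappa=\lambda+\gamma$, with eigenvector $\phi$. The rest of its spectrum lies within $C_0h^2$ of $\omega^2$ or $\Omega^2$. Here and below, $C_0$ is independent of $h$.

Straighten the local invariant manifolds of $K$ by an analytic change of variables tangent to the identity. The flow becomes

$$y'=\Lambda(y,v)y,\qquad v'=Av+B(y,v)v,\tag{9}$$

with scalar $y$, $\Lambda(0,0)=\lambda$, $B(0,0)=0$ and $\|e^{At}\|\le Ce^{-\gamma t}$ for $t\ge0$. The orbit $\Gamma$ leaves along $y>0$.

Take a hyperplane section near $K$, parallel to the $y$-axis and transversal to $S\Gamma$. Let $S\Gamma$ meet it at $(\mu,v_*)$, and write its points with $y>0$ as $(e^{-\lambda T},v_*+\eta)$. Flowing to the translated section and applying $S$ defines a map $\Pi:(T,\eta)\mapsto(\bar T,\bar\eta)$. The flow conjugates $\Pi$ to the front map near $\Gamma$. We write $p$ for the parameters and $p_0$ for a point of the arc. In estimates, $T$ stands for $\operatorname{Re}T$.

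**Lemma 3.** *For large $T$, on the complex domain $|\operatorname{Im}T|<1$, $\|\eta\|<e^{-\gamma T/2}$, $|p-p_0|<1/T$, the map has the form*

$$e^{-\lambda\bar T}=\mu+G(T,p)+O(e^{-3\gamma T/2}),\qquad\bar\eta=O(e^{-\gamma T}),\tag{10}$$

*where $G=O(e^{-\gamma T})$. All terms on the right are holomorphic, and the bounds are locally uniform in $p_0$. The return time is $T+\mathrm{const}+o(1)$.*

*Proof.* Let $v^s(t)$ solve (9) with initial data $(0,v_*)$, and put $a=\exp\int_0^\infty(\Lambda(0,v^s)-\lambda)dt$. Choose the time origin on $\Gamma$ so that $y_\Gamma(t)=ae^{\lambda t}(1+O(e^{\lambda t}))$ as $t\to-\infty$. Fix a large $t_0$ and integrate up to time $T-t_0$. The complex variations allowed in $T$ and $p$ change the linear estimates only by bounded factors.

Gronwall's inequality gives $|y|\le Ce^{\lambda(t-T)}$, $\|v\|\le Ce^{-\gamma t}$ and

$$\|v-v^s\|\le Ce^{-\gamma t}\big(\|\eta\|+e^{\lambda(t-T)}\big).$$

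Thus $v(T/2)=v^s(T/2)+O(e^{-\gamma T})$. Integrating the equation for $\log y$ gives

$$y(t)=y_\Gamma(t-T)\big(1+O(e^{-\gamma T/2})\big)\qquad(T/2\le t\le T-t_0).$$

The orbit therefore meets the section $y=y_\Gamma(-t_0)$ at time $T-t_0+O(e^{-\gamma T/2})$. The rest of the passage takes bounded time. It gives $\bar y=\mu+\psi(-t_0)v+O(\|v\|^2)$ and $\bar\eta=O(\|v\|)$. Here $\psi$ is the adjoint solution along $\Gamma$ that represents the differential of $\bar y$.

Since $\psi$ annihilates $\Gamma'$, it has no $y$-component. Hence $\psi(t)=O(e^{\gamma t})$ as $t\to-\infty$. Moreover,

$$\frac d{dt}\big(\psi(t-T)v(t)\big)=\psi(t-T)\big(B(y,v)-B(y_\Gamma(t-T),0)\big)v .$$

The integral of the right side over $[T/2,T-t_0]$ is $O(e^{-3\gamma T/2})$. This proves (10) with $G=\psi(-T/2)v^s(T/2)$. ∎

The function $G$ measures how the radiation from one jump affects the next. The essential point is that it cannot vanish to all orders.

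**Lemma 4.** *At each point of the arc there are $q\ge0$ and a nonzero real trigonometric polynomial $P$ such that*

$$G(T)=T^{-q}e^{-\gamma T}\big(P(T)+o(1)\big),\tag{11}$$

*uniformly for $|\operatorname{Im}T|<1$. The polynomial has at most $C_0$ positive frequencies, each within $C_0h^2$ of $\omega$ or $\Omega$, and no constant term.*

*Proof.* Let $L(t)$ be $L$ with $K$ replaced by $\Gamma(t)$. A Volterra equation from $+\infty$ gives a solution $w^*=e^{-\kappa t}(S^{-1}\phi+o(1))$ of $w''+L(t)w=0$. The Wronskian $[w^*,w]=w^*\cdot w'-w^{*\prime}\cdot w$ is conserved. It vanishes on solutions bounded at $+\infty$, and hence on the tangent space of the stable manifold. Up to a nonzero factor, therefore, $\psi(\delta x,\delta x')=[w^*,e^{\gamma t}\delta x]$. The bound on $\psi$ shows that $w^*$ is bounded at $-\infty$.

Put $w_1=e^{\gamma t}S\Gamma'$ and $w_2(t)=w^*(-t)$. Both are bounded and satisfy

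$$w_i''+Lw_i=f_i:=V_i(t)w_i ,$$

where $V_i$ is diagonal, bounded, and $O(e^{-\gamma t})$ at $+\infty$. At $-\infty$, $e^{-\kappa t}w_i$ tends to a nonzero multiple of a translate of $\phi$.

*Localization.* Let $\omega_n=\omega$ for $n>0$ and $\omega_n=\Omega$ for $n<0$. For large $n_0$, the sum

$$J^2=\sum_{|n|\ge n_0}h^{-3|n|}\big((w_{i,n}')^2+\omega_n^2w_{i,n}^2\big)$$

satisfies $J'\le C_0h^{1/2}J+C\|w_i\|$. This is because the coupling has norm $O(h^{1/2})$ with these weights. Integrating from $-\infty$, first with truncated weights, gives

$$|w_{i,n}|\le Ch^{3|n|/2}\min(e^{\kappa t},e^{\gamma t/4}).$$

Integrating the resulting bound for $\Gamma'$ gives $|V_{i,n}|\le Ch^{3|n|/2}\min(1,e^{-3\gamma t/4})$. Hence $\hat f_i(z)=\int_{\mathbb R}e^{-zt}f_i\,dt$ is holomorphic for $-\gamma/4<\operatorname{Re}z<\kappa$, and

$$|\hat f_{i,n}(z)|\le Ch^{3|n|}/(\kappa-\operatorname{Re}z).\tag{12}$$

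*A formula for $G$.* On the positive spectral subspace of $L$,

$$w_1(t)=\int_{-\infty}^tL^{-1/2}\sin\big(L^{1/2}(t-s)\big)f_1(s)\,ds .$$

Extending the integral to $+\infty$ costs $O(e^{-\gamma t})$. The $\phi$-component of $w_1$ is also $O(e^{-\gamma t})$, since it is bounded and $\kappa>\gamma$. One more integration gives $e^{\gamma t}(S\Gamma-K)=r(t)+O(e^{-\gamma t})$, where

$$r(t)=\frac1{2\pi i}\oint\frac{e^{zt}}{z-\gamma}(z^2+L)^{-1}\hat f_1(z)\,dz .$$

The contour closely surrounds the imaginary $z$ with $-z^2\in\operatorname{spec}L$.

Since $r''+Lr=0$, the Wronskian $[w^*,r(\cdot+T)]$ at time $-T/2$ equals $\int_{-T/2}^\infty f_2(-s)\cdot r(s+T)\,ds$. Up to a nonzero factor and a fixed translation of $T$, we obtain

$$e^{\gamma T}G(T)=\frac1{2\pi i}\oint\frac{e^{zT}}{z-\gamma}\,\hat f_2(z)\cdot(z^2+L)^{-1}\hat f_1(z)\,dz+O(e^{-\gamma T/2}).\tag{13}$$

*The radiation does not vanish.* Let $e^\pm(z)$ be the Jost solutions of $(z^2+L)e=0$ that decay at $\pm\infty$ [12]. The resolvent kernel is $e^-_{\min(m,n)}e^+_{\max(m,n)}/\mathcal W$, where $\mathcal W$ is their Wronskian.

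Consider the rectangle $-\gamma/4<\operatorname{Re}z<\kappa$, $|\operatorname{Im}z|<\omega+1$. It contains the phonon band of the medium ahead of the front, and $e^-$ is holomorphic in it. There, solutions of the recurrence change in size by at most a factor $C_0h^{-2}$ per step for $n\ge1$. By (12), the functions $c_i(z)=e^-(z)\cdot\hat f_i(z)$ are holomorphic in the rectangle.

Suppose that $c_i\equiv0$. For $0<z<\kappa$, the identity $\hat w_i=(z^2+L)^{-1}\hat f_i$ becomes

$$\hat w_{i,n}=\sum_{m>n}\frac{e_n^-e_m^+-e_n^+e_m^-}{\mathcal W}\,\hat f_{i,m}.$$

As a function of $m$, the kernel solves the recurrence with values $0$ and $\pm h^{-2}$ at $m=n$ and $m=n+1$. For $n\ge1$ it is thus at most $(C_0h^{-2})^{m-n}$. By (12), $(\kappa-z)|\hat w_{i,n}|\le Ch^{3n}$. Letting $z\uparrow\kappa$ gives $\phi_n=O(h^{3n})$. No nonzero solution of the recurrence decays that fast. Hence $c_1c_2\not\equiv0$.

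Inside the band, the two boundary values of $e^+/\mathcal W$ are linearly independent and have the same Wronskian with $e^-$. Their difference is therefore a nonzero multiple of $e^-$. So the jump of the integrand in (13) across this band is a nonzero multiple of $c_1c_2$, and it is not identically zero.

*Asymptotics.* The coefficients of $L$ converge exponentially at both ends. Near each band, the integrand is therefore meromorphic in $e^{ik}$, where $k$ is the wave number. Its jump is analytic inside the band and has integrable expansions in half-integer powers at the edges.

An edge term $|\theta-\theta_0|^{j-1/2}$, where $z=i\theta$, contributes a nonzero multiple of $T^{-j-1/2}e^{i\theta_0T}$ [13]. An isolated eigenvalue contributes a multiple of $e^{i\theta_0T}$. These frequencies are distinct, and at least one contribution is nonzero. The terms of slowest decay give (11).

It remains to bound the number of eigenvalues. For $n\ge2$ the diagonal of $L$ differs from its limit by at most $(C_0h^2)^{n}$, while the coupling is $h^2$. The Volterra equation for $e^+$ then shows that $e_1^+\ne0$. So the restriction of $L$ to $n\ge2$ has no eigenvalues, and the same holds for $n\le-2$. Restoring the three middle sites adds at most three eigenvalues to each spectral gap. ∎

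**Lemma 5.** *The polynomial $P$ has a simple real zero. The function $e^{-\gamma T}P$ has non-degenerate critical points with critical values of both signs.*

*Proof.* Constants in this proof are independent of $h$. Let $\theta_l$ be the frequencies of $P$. The product of the operators $1+(\text{translation by }\pi/\theta_l)$ annihilates $P$. So $P$ takes both signs on every interval of some fixed length.

Let $R=P'-\gamma P$, and write

$$R=\omega^{-1}\operatorname{Im}z_1+\Omega^{-1}\operatorname{Im}z_2,\qquad z_1=A_1(T)e^{i\omega T},\quad z_2=A_2(T)e^{i\Omega T}.$$

Normalize so that $\max_i\sup|A_i|=1$. By Bernstein's inequality, $A_i'$ and $A_i''$ are $O(h^2)$. Work on a long interval of fixed length on which $\max_i|A_i|\ge1/2$. It contains a positive local maximum $T_1$ of $e^{-\gamma T}P$.

If this maximum is degenerate, then $R=R'=R''=0$ at $T_1$. These three equations give

$$\operatorname{Im}z_1=O(h^2),\qquad\operatorname{Im}z_2=O(h^2),\qquad\operatorname{Re}(z_1+z_2)=O(h^2).\tag{14}$$

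Hence both $|A_i|$ exceed $1/3$. Up to $O(h)$, both $R$ and $P$ are then sinusoids of frequency $\omega$ and amplitude of order one. So there is another positive local maximum $T_2=T_1+2\pi/\omega+O(h)$.

If $T_2$ is also degenerate, (14) holds there too. The first relation gives $T_2-T_1=2\pi/\omega+O(h^2)$. The second then gives $\sin(2\pi\Omega/\omega)=O(h)$, which contradicts (4). So a non-degenerate positive maximum exists. Replacing $P$ by $-P$ gives a non-degenerate negative minimum.

For the simple zero, repeat the argument with $R=P$, using sign changes in place of maxima. ∎

By almost periodicity, $P$ nearly repeats its simple zero at a sequence of points $\theta_j\to\infty$, with gaps bounded above and below. By (11), $G$ is univalent on disjoint discs $D_j$ of a fixed small radius about these points. The image of the concentric disc of half that radius covers a disc of radius $c\theta_j^{-q}e^{-\gamma\theta_j}$ about $0$.

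**Lemma 6.** *At a point of the arc, fix $\nu<\nu'<1$. Let $(j_k)_{k\in\mathbb Z}$ be sufficiently large indices with $\nu'\le\theta_{j_{k+1}}/\theta_{j_k}\le1/\nu'$. Then $\Pi$ has a unique orbit in the domain of Lemma 3 with $T_k\in D_{j_k}$. It is real and hyperbolic, and it depends continuously on the sequence.*

*Proof.* Since $\mu=0$, the orbit equations (10) read

$$T_k=G^{-1}\big(e^{-\lambda T_{k+1}}+O(e^{-3\gamma T_k/2})\big),\qquad\eta_{k+1}=O(e^{-\gamma T_k}).$$

Measure $\eta_k$ in units of $e^{-2\gamma\theta_{j_k}/3}$. Because $\lambda\nu'>\gamma$, the right sides are holomorphic and uniformly close to constants on the product of the discs and the unit balls. By Cauchy's estimate, they define a contraction with arbitrarily small constant in the supremum norm, on slightly smaller sets.

This gives existence, uniqueness and reality. It also shows that distant symbols have exponentially small influence. The same derivative bounds are the cone conditions for expansion in $T$ and contraction in $\eta$. ∎

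*Proof of (i).* Constant sequences in Lemma 6 give infinitely many travelling waves, with return times tending to infinity. For the stable fronts we use the principle, familiar in finite dimensions [10, 14], that the saddle index cannot vary without bifurcations.

Consider fixed points of $\Pi^2$ in the domain of Lemma 3, with large successive coordinates $T,T'$. By (10),

$$T'\ge\nu T-C,\qquad T\ge\nu T'-C.\tag{15}$$

Measure $\eta$ and $\eta'$ in the constant units $e^{-\gamma T/2}$ and $e^{-\gamma T'/2}$. Since $\nu>0.95$, Cauchy's estimate gives $\partial\bar T/\partial T=O(e^{0.11\gamma T})$. The other three blocks of $D\Pi$ are $O(e^{-0.39\gamma T})$. So all blocks of $D\Pi^2$, except the scalar $TT$ entry, are $o(1)$. Outside the disc of radius $1/2$, its spectrum consists of at most one simple real multiplier.

For given $T$, varying $\eta$ changes $\bar T$ by $o(1)$, and the $\eta$-equation is a contraction. Thus $T$ determines the fixed point. Fixed points with $T$ in a compact range form a compact set, and locally they are the zeros of an analytic function of $T$. They are isolated. Otherwise analytic continuation would produce a fixed point for every large $T$, whereas (11) makes $\bar y$ negative for arbitrarily large $T$.

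At a fixed point with multiplier 1, the restriction of $\Pi^2$ to a centre manifold has the form $X\mapsto X+\Phi(X,\nu)$. Call a fixed point *essential* if 1 is not a multiplier, or if $\Phi(\cdot,\nu)$ changes sign there. A downward sign change gives an asymptotically stable point.

Let $\mathcal U_\Theta$ be the interior of the set of $\nu$ for which $\Pi^2$ has an asymptotically stable fixed point with $T>\Theta$. By Baire's theorem, it suffices to show that each $\mathcal U_\Theta$ is dense. Suppose that an interval $\mathcal I$ misses $\mathcal U_{\Theta_0}$. Increase $\Theta_0$ and shrink $\mathcal I$ so that no fixed point has $T=\Theta_0$ for $\nu\in\mathcal I$.

Near a fixed point with multiplier 1, $\Phi(\cdot,\nu)$ can change sign at most once. Indeed, two sign changes would include a downward one and would persist on an open set of $\nu$. Hence essential points continue uniquely, and no new ones appear. Their coordinates above $\Theta_0$ form continuous functions

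$$Z_1(\nu)<Z_2(\nu)<\cdots\qquad(\nu\in\mathcal I),$$

and the relation "$\Pi$ maps point $i$ to point $j$" is independent of $\nu$.

Take $\nu_1<\nu''<\nu_2$ in $\mathcal I$. Let $\chi(\Theta)=Z_j(\nu_2)$, where $j$ is the least index with $Z_j(\nu_1)\ge\Theta$. For every large $\Theta$, Lemma 6 gives a two-cycle at $\nu_1$ with $T\ge\Theta$ and $\Theta_0<T'\le\nu''\Theta$. Continue it to $\nu_2$ and apply (15). This gives

$$\chi(\nu''\Theta)\ge\nu_2\,\chi(\Theta)-C .$$

Since $\nu''<\nu_2$, iteration yields $\chi(\Theta)=o(\Theta)$.

On the other hand, at $\nu_1$ there are at least $c\Theta$ hyperbolic travelling waves with $\Theta_0<T<\Theta$. They continue to distinct travelling waves at $\nu_2$ with $T\le\chi(\Theta)$. After $\eta$ is eliminated, these are zeros of a holomorphic function $P+o(1)$. The translates of $P$ form a relatively compact family with no zero limit. By Hurwitz's theorem, there are boundedly many such zeros per unit length. Hence $\chi(\Theta)\ge c\Theta$, a contradiction. ∎

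*Proof of (ii).* We rescale as one does near a homoclinic tangency [15]. Fix $\nu$ and put $g_0=g(\nu)$. By Lemma 2, $\mu\sim\mu_0(g-g_0)^k$ with $\mu_0\ne0$ and $k\ge1$.

By Lemma 5, almost periodicity and (11), $G(\cdot,g_0)$ has critical points $T_j\to\infty$ at which its sign is opposite to that of $\mu_0$. They satisfy

$$\varepsilon_j:=|G(T_j)|\asymp|G''(T_j)|\asymp T_j^{-q}e^{-\gamma T_j}.$$

Put $g=g_0+\varepsilon_j^{1/k}\zeta$, with $\zeta$ bounded and complex. Lemma 3 and Cauchy's estimate give $\partial_gG=O(Te^{-\gamma T})$. So $G$ changes by $o(\varepsilon_j)$ near $T_j$, and the critical point continues holomorphically as $T_j(g)=T_j+o(1)$. Evaluating at $T_j(g)$, define

$$\Delta=\frac{2\lambda e^{-\lambda T_j}}{G''(T_j)},\qquad M=-\frac{\mu+G(T_j)-e^{-\lambda T_j}}{\lambda\Delta e^{-\lambda T_j}} .$$

Since $\lambda>\gamma$, we have $\Delta\to0$. The numerator of $M$, divided by $\varepsilon_j$, tends to $\mu_0\zeta^k-\operatorname{sign}\mu_0$, which has a simple positive zero. The denominator is $o(\varepsilon_j)$ and is constant in $\zeta$ up to a factor $1+o(1)$. Near that zero, $M$ is therefore an analytic parameter whose range covers any given bounded set for large $j$.

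Set $T=T_j(g)+\Delta X$ and $\eta=e^{-2\gamma T_j/3}Y$. Taylor expansion of (10) gives

$$\bar X=M-X^2+O(\Delta)+O\big(e^{(2\lambda-5\gamma/2)T_j}\big),\qquad\bar Y=O(e^{-\gamma T_j/3}).$$

Because $\nu>4/5$, the errors tend to zero on bounded complex sets, and so do all their derivatives.

The real quadratic family has superstable cycles of every period. The successive doublings of its fixed point are supercritical and transversal [16]. Any finite collection of these cycles and bifurcations persists, by the implicit function theorem and centre manifold reduction. ∎

*Proof of (iii).* Take $m$ consecutive large indices. Every sequence of them satisfies the hypothesis of Lemma 6, which gives the hyperbolic full shift. Only finitely many discs are involved, so the contraction persists under small changes of all parameters.

The travelling waves of indices $j$ and $j+1$ have different return times. Concatenate blocks of these two symbols, with slowly growing lengths in a fixed proportion. By continuity of the coding, the mean return time is the corresponding convex combination. Every velocity between those of the two waves is thus realized. On the arc this holds for all large $j$, and the resulting intervals cover some $(0,v_0)$. ∎

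In summary, multistability, period doubling and chaos of fronts are properties of the infinite φ⁴ chain itself. The failure of a single-valued kinetic relation, noted in [5] for two velocities, can be much stronger. One set of parameters can admit infinitely many stable mean velocities, and an open set of parameters admits a whole interval of mean velocities.

The theorem concerns slow fronts in a strongly discrete chain with a low barrier, and it does not cover the particular parameter values simulated in [5]. The chaotic sets constructed here are of saddle type. We have not proved the existence of chaotic attractors, of an infinite doubling cascade, or of the quasiperiodic fronts seen in [5].
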